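\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\res}{\upharpoonright}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\FIN}{{\rm FIN}}
\newcommand{\Loc}{{\rm Loc}}
\newcommand{\cd}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Monoid actions and the limits of ultrafilter methods]{Monoid actions and the limits of\\ ultrafilter methods in Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact complexity of the Ramsey theory of finite monoid actions on block sequences. First, we construct a finite nilpotent monoid for which the set of true Ramsey statements of Gowers' type is $\Pi^1_2$-complete. Second, we show that the existence of the ultrafilters by which such statements are usually proved is a $\Sigma^2_1$-complete problem. It follows that some true statements of this type are not witnessed by any ultrafilter, so Solecki's reduction of Ramsey statements to homomorphisms cannot be reversed. We also obtain a single equation in $(\beta\N,+)$, built from substitutions of digits, that is satisfied by a minimal idempotent if and only if the Continuum Hypothesis holds.
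\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about how hard it is to recognize the true Ramsey theorems for an action of a finite monoid, and about how many of them can be reached with ultrafilters.

Solecki \cite{So} showed that the theorems of Hindman, Furstenberg--Katznelson \cite{FK}, Gowers \cite{Go}, and Lupini \cite{Lu} have a common shape. A finite monoid acts on words, and one looks for a block sequence on which products of prescribed forms get the same color. He proved that such a statement holds whenever the corresponding equations can be solved in a semigroup of ultrafilters, and he solved a large family of these equations. Agostini and Colla \cite{AC} then characterized the finite monoids for which the whole span of a block sequence can be made monochromatic. These results suggest two questions. Is there a criterion, in the spirit of Rado's theorem, that identifies all the true statements of this shape? Does each true statement come from a solution of its equations? We answer both questions in the negative by finding the exact complexity of the two problems.

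In Section~\ref{S:rigid}, we study equations between letter-by-letter images of a word, with runs of equal letters collapsed. We call a system of such equations {\bf rigid} if one finite coloring detects each failure of it. In Theorem~\ref{T:rigid}, we represent every computably enumerable set by a rigid system.

In Section~\ref{S:tensor}, we express arbitrary $\Sigma^2_1$ and $\Pi^1_2$ sentences in terms of finite colorings of $\N$ and tensor squares of ultrafilters. This is Theorem~\ref{T:large}. The main device is Lov\'asz's theorem on Kneser graphs, which lets a quantifier over finite colorings do the work of a quantifier over all reals.

In Section~\ref{S:monoid}, we combine the two theorems into one monoid and prove the main result, Theorem~\ref{T:main}. We state a part of it here.

Let $M$ be a finite monoid with a zero. We call $M$ {\bf nilpotent} if all sufficiently long products of elements other than $1$ are equal to $0$. Let $\FIN(M)$ be the set of all $w\colon \N\to M$ with finite support $\{n\colon w(n)\neq 0\}$. We write $w\prec w'$ if all of the support of $w$ lies below all of the support of $w'$. In that case, $ww'$ is the function that agrees with $w$ and $w'$ on their supports and is $0$ elsewhere. An element $a\in M$ acts by $a(w)(n)=a\,w(n)$. Call $w$ {\bf variable} if it takes the value $1$. A {\bf block sequence} is a sequence $w_0\prec w_1\prec\cdots$ of variable elements. A {\bf pattern} is a non-empty finite sequence $s=(a_0,\dots,a_l)$ of elements of $M$, and an {\bf $s$-word} of a block sequence is a product
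\[
a_0(w_{n_0})\cdots a_l(w_{n_l})\quad\hbox{with } n_0<\cdots<n_l.
\]
A pair of patterns $(s,t)$ is {\bf Ramsey} if, for each finite coloring of $\FIN(M)$, there is a block sequence all of whose $s$-words and $t$-words have one color. The equation corresponding to this statement is
\[
s(u)=t(u),\quad\hbox{where } s(u)=a_0(u)\cdots a_l(u).
\]
It is to be solved in the semigroup of ultrafilters $\gamma\FIN(M)$, by an ultrafilter concentrated on variable elements. When $M$ is nilpotent with one generator, this is the setting of Gowers' theorem. With more generators, we have the following.

\smallskip
\noindent{\em There is a finite nilpotent monoid $M$ with these two properties.
\begin{enumerate}
\item[(1)] From each $\Pi^1_2$ sentence $\psi$, one can compute patterns $s,t$ such that $(s,t)$ is Ramsey if and only if $\psi$ holds.
\item[(2)] From each $\Sigma^2_1$ sentence $\psi$, one can compute patterns $s,t$ such that $s(u)=t(u)$ has a solution if and only if $\psi$ holds. When there is a solution, there is one that is a minimal idempotent.
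\end{enumerate}}
\smallskip

Being Ramsey is itself a $\Pi^1_2$ property, and having a solution is a $\Sigma^2_1$ property, so both points are optimal. Thus, no characterization of Ramsey pairs is logically simpler than their definition. Some Ramsey pair has an equation without solutions (Corollary~\ref{C:incomplete}). For another pair, the Ramsey statement is a theorem of ZFC, while the existence of a solution is equivalent to the Continuum Hypothesis (Corollary~\ref{C:CH}).

The concrete theorems of \cite{So} are stated for located words, in which $0$ is a letter and not an empty position. For located words, and for actions on arbitrary compact right topological semigroups, we prove the analogous equivalences for $\Sigma^1_1$ sentences, in particular, for all arithmetical ones. So these problems are also undecidable, but we do not determine their exact complexity.

We comment on related work. Farhangi, Jackson, and Mance \cite{FJM} proved that partition regularity of polynomial equations over certain integral domains is $\Pi^0_2$-complete. Their source of undecidability is Hilbert's tenth problem, whereas here there are only concatenation and finitely many substitutions of letters. Completeness at the second projective level appears in the theorem of Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} on Borel chromatic numbers. Di Nasso, Luperi Baglini, Mamino, Mennuni, and Ragosta \cite{DLMMR} characterized infinitary partition regularity for pairs through the closure of the set of tensor squares. They also gave an arithmetic example in which tensor squares alone do not suffice, which is the closest precedent for Corollary~\ref{C:incomplete}. In extremal graph theory, a comparable passage from undecidability to incompleteness of a standard method was made by Hatami and Norine \cite{HN}.

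Throughout, we work in ZFC, $0\in\N$, all colorings and alphabets are finite, and compact spaces are Hausdorff. We say ``for $\cu$-most $x$'' if the set of such $x$ belongs to $\cu$.

\section{Rigid conditions on reduced words}\label{S:rigid}

The Ramsey theorems considered here cannot see the length of a run of equal letters, and they compare colors of words rather than the words themselves. In this section, we show that arbitrary computations can be verified under these two restrictions.

\subsection{Conditions and tests}

A word is {\bf reduced} if no two adjacent letters in it are equal. Each word is reduced by shrinking each of its runs to one letter. The reduced words over an alphabet $A$, including the empty word $\epsilon$, form a monoid $R(A)$ under concatenation followed by reduction. A {\bf letter map} from $C$ to $A$ is a function $\lambda\colon C\to A\cup\{\epsilon\}$. It {\bf erases} $c$ if $\lambda(c)=\epsilon$. It induces a homomorphism $\lambda\colon R(C)\to R(A)$.

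A {\bf condition} on $C$ is an equation
\begin{equation}\label{E:cond}
\lambda(w)\,r=\mu(w)
\end{equation}
in an unknown $w\in R(C)$, where $\lambda,\mu$ are letter maps from $C$ to some $A$ and $r\in R(A)$. It is {\bf constant} if $\lambda$ erases all letters. A {\bf test} for a finite set $E$ of conditions assigns to each condition in $E$ a coloring of its target $R(A)$. A word {\bf passes} the test if, for each condition, the two sides get the same color. We call $E$ {\bf rigid} if it has a test that is passed only by words satisfying $E$.

\subsection{The theorem on rigid conditions}

\begin{theorem}\label{T:rigid}
Let $Q\subseteq R(A)$ be computably enumerable. There are an alphabet $C$, a rigid set $E$ of conditions on $C$, and a letter map $\alpha$ from $C$ to $A$ such that
\[
Q=\{\alpha(w)\colon w\hbox{ satisfies }E\}.
\]
\end{theorem}

We need three lemmas. The second point of the first one is a variant of Kat\v{e}tov's lemma \cite{Ka}; an ultrafilter form of it is in \cite[Section 2]{DLMMR}.

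\begin{lemma}\label{L:basic}
\begin{enumerate}
\item[(i)] A constant condition is rigid. Rigidity is preserved by finite unions and by substituting $\beta(w)$ for $w$, where $\beta$ is a letter map.
\item[(ii)] Let $E$ be rigid, and consider a condition \eqref{E:cond}. Assume that, among the words satisfying $E$, each value of $\lambda(w)r$ occurs together with at most two values of $\mu(w)$. Then $E$ remains rigid after adding this condition.
\end{enumerate}
\end{lemma}

\begin{proof}
For a constant condition, give $r$ a color of its own. The rest of (i) is clear.

For (ii), join $\lambda(w)r$ to $\mu(w)$ whenever $w$ satisfies $E$ and the two words differ. In the resulting graph, $n$ vertices span at most $2n$ edges. So each finite subgraph has a vertex of degree at most $4$. By induction and compactness, the graph has a proper $5$-coloring. Add this coloring to a test witnessing rigidity of $E$.
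\end{proof}

\begin{lemma}\label{L:cycle}
There is a rigid set of conditions on $\{\triangleleft,0,1,2\}$ satisfied precisely by the words $\triangleleft(012)^n$ with $n\geq 1$.
\end{lemma}

\begin{proof}
The first condition is constant: the letter map fixing $\triangleleft$ and sending the digits to $*$ has the value $\triangleleft *$. It says that $w=\triangleleft v$ for a non-empty word $v$ of digits. Let $\sigma$ add $1$ modulo $3$ to each digit. The second condition is
\[
v\,0=0\,\sigma(v).
\]
It has the form \eqref{E:cond}, with $\triangleleft$ erased on the left and sent to $0$ on the right. The reduced word $v0$ leaves at most two possibilities for $v$, so the two conditions form a rigid set by Lemma~\ref{L:basic}.

If the second condition holds, then $v$ starts with $0$. Hence $0\sigma(v)$ is longer than $v$, and no reduction takes place on either side. Comparing letters, we get $v=(012)^n$. The converse is immediate.
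\end{proof}

In the next lemma, $\Gamma$ is the set of edges of a finite directed multigraph without loops. Two different edges $f_0,f_1$ are given such that, in a path, no edge can precede $f_0$, no edge can follow $f_1$, and $f_1$ cannot come directly after $f_0$. Let $L\subseteq R(\Gamma)$ be the set of paths that start with $f_0$ and end with $f_1$.

\begin{lemma}\label{L:path}
There are $C\supseteq\Gamma$ and a rigid set $E$ of conditions on $C$ such that $L=\{\pi(w)\colon w\hbox{ satisfies }E\}$, where $\pi$ fixes $\Gamma$ and erases $C\setminus\Gamma$.
\end{lemma}

\begin{proof}
Call a pair $(a,b)$ of distinct edges forbidden if $ab$ is not a path. Form $C$ by adding to $\Gamma$ letters $\triangleleft,\triangleright$ and, for each forbidden pair, letters $0_{ab},1_{ab}$. The first condition is constant: the letter map that fixes $f_0,f_1,\triangleright$, sends the other edges to $*$, and erases the remaining letters has the value $f_0*f_1\triangleright$. For a forbidden pair $(a,b)$, define $\beta_{ab}$ by
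\[
\triangleleft\mapsto\triangleleft,\qquad b,0_{ab}\mapsto 0,\qquad a,1_{ab}\mapsto 1,\qquad \triangleright\hbox{ and all other edges}\mapsto 2,
\]
with the remaining letters erased. Require $\beta_{ab}(w)$ to satisfy the conditions of Lemma~\ref{L:cycle}. The resulting set $E$ is rigid.

Let $w$ satisfy $E$. Then $\pi(w)$ starts with $f_0$ and ends with $f_1$, and $\triangleright$ occurs in $w$ only after all the edges. If a forbidden pair $ab$ occurred consecutively in $\pi(w)$, then $\beta_{ab}(w)$ would contain a $1$ and a later $0$ with no $2$ between them. This is impossible, so $\pi(w)\in L$.

Conversely, let $v\in L$, and start with the word $\triangleleft v\triangleright$. Fix a forbidden pair $(a,b)$. Consider an occurrence of a letter sent to $2$ by $\beta_{ab}$. The maximal segment of $a$'s and $b$'s directly before it is $\epsilon$, $b$, $a$, or $ba$. Insert $0_{ab}$ before each such segment and $1_{ab}$ after it. The image under $\beta_{ab}$ now reduces to $\triangleleft(012)^n$. The letters inserted for one pair are erased by all other maps involved, so we can make the insertions for all pairs at once. The word obtained satisfies $E$ and is mapped by $\pi$ to $v$.
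\end{proof}

The argument below uses Post's encoding of computations by an equality of two images of a word \cite{Po}; see also \cite{ER}. For rigidity, we make one of the images determine the other.

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
We use a deterministic one-tape Turing machine whose tape alphabet includes $A$. Write its configurations as words in the usual way. For a configuration $c$, let $c^+$ be the next one, and let $o(c)$ be the word formed by the letters of $A$ in $c$. Choose the machine so that it runs forever from an initial configuration $c_*$, and so that $Q$ is the set of all $o(c)$ for the configurations $c$ of this run that are in a designated state.

Consider all triples
\begin{equation}\label{E:triple}
\big(c_0\#c_1\#\cdots c_n\#,\;\; c_*\#c_0^+\#\cdots c_{n-1}^+\#,\;\; o(c_n)\big),
\end{equation}
where $c_0,\dots,c_n$ are arbitrary configurations and $c_n$ is in the designated state. The first entry determines the second. The two are equal precisely when $c_0,\dots,c_n$ is an initial part of the run. Insert a new separating letter after each letter of the first two entries, so that these entries become reduced words.

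The passage from $c$ to $c^+$ is a local rewriting, so the triples form a rational relation. That is, they are the labels of the accepting paths of a finite automaton whose edges are labeled by triples of words of length at most one. After adding edges with empty labels, we can assume that the set of accepting paths is a set $L$ as in Lemma~\ref{L:path}. Take $C$, $E$, and $\pi$ from that lemma. Let $\lambda,\mu,\alpha$ be the three labelings composed with $\pi$.

For $w$ satisfying $E$, the words $\lambda(w)$ and $\mu(w)$ are the first two entries of a triple \eqref{E:triple}. So $\lambda(w)$ determines $\mu(w)$. By Lemma~\ref{L:basic}(ii), we can add the condition $\lambda(w)=\mu(w)$ to $E$ and keep rigidity. The words satisfying the enlarged set are mapped by $\alpha$ onto $Q$.
\end{proof}

\section{Tensor squares and third order sentences}\label{S:tensor}

No monoids appear in this section. We show that a simple requirement on an ultrafilter on $\N$ can express any existential statement about sets of reals.

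\subsection{Large sets}

Reals are elements of $2^\N$. A {\bf $\Sigma^2_1$ sentence} has the form $\exists{\mathcal A}\subseteq 2^\N\;\theta({\mathcal A})$, where $\theta$ is a formula of second order arithmetic with a predicate for $\mathcal A$. The Continuum Hypothesis is an example. It says that there is a linear order on $2^\N$ in which each point has countably many predecessors.

For an ultrafilter $\cv$ on $\N$, possibly principal, a set $G\subseteq\N^2$ belongs to $\cv\otimes\cv$ if, for $\cv$-most $x$, for $\cv$-most $y$, we have $(x,y)\in G$. For $D\subseteq\N^4$ and a coloring $\chi$ of $\N$, let
\[
D^\chi=\{(x,y)\colon \hbox{there are }p,q\hbox{ with }(x,y,p,q)\in D\hbox{ and }\chi(p)=\chi(q)\}.
\]
We call $D$ {\bf large} if there is $\cv$ such that $D^\chi\in\cv\otimes\cv$ for all $\chi$. We call it {\bf weakly large} if for each $\chi$ there is $\cv$ with $D^\chi\in\cv\otimes\cv$. We call it {\bf diagonal} if $p=q$ for all $(x,y,p,q)\in D$. Finite objects are identified with their codes in $\N$.

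\subsection{The theorem on large sets}

\begin{theorem}\label{T:large}
In each of the following cases, one can compute from $\psi$ an index of a computably enumerable set $D\subseteq\N^4$ with the stated property.
\begin{enumerate}
\item[(i)] If $\psi$ is a $\Sigma^2_1$ sentence, then $\psi$ holds if and only if $D$ is large.
\item[(ii)] If $\psi$ is a $\Pi^1_2$ sentence, then $\psi$ is equivalent to $D$ being large and also to $D$ being weakly large.
\item[(iii)] If $\psi$ is a $\Sigma^1_1$ sentence, then the conclusion of (ii) holds and $D$ is diagonal.
\end{enumerate}
\end{theorem}

We start with a normal form obtained by Skolemization. For a sequence of reals $X=(X_h)_{h\in\N}$ and a function $F\colon 2^\N\to 2$, let $F[X]$ be the real $(F(X_h))_{h\in\N}$.

\begin{lemma}\label{L:normal}
From a $\Sigma^2_1$ sentence $\psi$, one can compute a $\Pi^0_2$ formula $P$ such that $\psi$ is equivalent to $\exists F\,\forall X\;P(X,F[X])$. From a $\Pi^1_2$ sentence $\psi$, one can compute $P$ so that $\psi$ is in addition equivalent to $\forall X\,\exists F\;P(X,F[X])$.
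\end{lemma}

\begin{proof}
Let $\psi$ be $\exists{\mathcal A}\,\theta({\mathcal A})$. Put $\theta$ in prenex form, and replace its number quantifiers by real quantifiers. An arithmetical formula is equivalent to a $\Pi^0_2$ formula preceded by an existential real quantifier. So we can assume that $\theta$ is
\[
\forall Z_1\exists Y_1\cdots\forall Z_k\exists Y_k\;\rho,
\]
where $\rho$ is $\Pi^0_2$ in these $2k$ reals and in the $2k$ bits that record their membership in $\mathcal A$. Each $F\colon 2^\N\to 2$ defines a set $\mathcal A$ and functions $G_1,\dots,G_k$ by
\[
\begin{split}
&Z\in{\mathcal A}\Longleftrightarrow F(0^\frown Z)=1,\\
&G_i(Z_1,\dots,Z_i)(n)=F\big(1^{kn+i}0^\frown(Z_1\oplus\cdots\oplus Z_i)\big).
\end{split}
\]
All choices of $\mathcal A$ and $G_1,\dots,G_k$ arise this way. By the Axiom of Choice, $\psi$ says that, for some $F$, the formula $\rho$ holds whenever $Y_i=G_i(Z_1,\dots,Z_i)$ for all $i$.

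Given reals $Z_i,Y_i$, form a sequence $X$ by listing first the reals $0^\frown Z_i$ and $0^\frown Y_i$, and then the reals $1^{kn+i}0^\frown(Z_1\oplus\cdots\oplus Z_i)$. The sequences of this form make up a $\Pi^0_1$ set. The reals $Z_i,Y_i$ are computed from $X$. The membership bits and the reals $G_i(Z_1,\dots,Z_i)$ are computed from $F[X]$. Let $P$ say: if $X$ is of this form and $Y_i=G_i(Z_1,\dots,Z_i)$ for all $i$, then $\rho$ holds. The hypothesis is $\Pi^0_1$, so $P$ is $\Pi^0_2$.

A $\Pi^1_2$ sentence can be written as $\forall Z\exists Y\rho(Z,Y)$ with $\rho$ in $\Pi^0_2$. Let $P(X,Y)$ say: if $X=(1^h0^\frown Z)_{h\in\N}$ for some $Z$, then $\rho(Z,Y)$. If the sentence holds, choose a witness $Y_Z$ for each $Z$, and let $F(1^h0^\frown Z)=Y_Z(h)$. This $F$ works for all $X$. Conversely, if each $X$ has its own $F$, then each $Z$ has a witness.
\end{proof}

\begin{lemma}\label{L:kneser}
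If the subsets of a finite set $\Omega$ are colored with $r$ colors, then there are $p,q\subseteq\Omega$ of the same color with $|\Omega\setminus(p\triangle q)|\leq r$.
\end{lemma}

\begin{proof}
If $|\Omega|\leq r$, take $p=q$. Otherwise, choose $k\geq 1$ so that $|\Omega|-2k$ is $r-1$ or $r$. By Lov\'asz's theorem \cite{Lo}, the disjointness graph on the $k$-element subsets of $\Omega$ has chromatic number $|\Omega|-2k+2>r$. So two disjoint $k$-element sets have the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:large}]
We treat (i) and (ii) together. Write the formula from Lemma~\ref{L:normal} as
\[
P(X,Y)\Longleftrightarrow\forall j\,\exists l\;T(j,\,X\res l,\,(Y(h))_{h<l}).
\]
Here $T$ is primitive recursive, $X$ is viewed as a binary matrix with rows $X_h$, and $X\res l$ is its $l\times l$ corner.

A {\bf node} is a triple $(i,n,\phi)$ with $i\leq n$ and $\phi\colon 2^n\to 2$. Let $x=(i,n,\phi)$ and $y=(i',n',\phi')$ be nodes with $n<i'$. We say that $(x,y)$ {\bf accepts} an $n'\times n'$ binary matrix $\sigma$, with rows $\sigma_h$, if
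\begin{equation}\label{E:accept}
\forall j\leq i\;\exists l\leq n\;\;T\big(j,\,\sigma\res l,\,(\phi'(\sigma_h))_{h<l}\big).
\end{equation}
Let $D$ consist of all $(x,y,p,q)$ such that $x,y$ are as above, $p,q$ are sets of $n'\times n'$ matrices, and $(x,y)$ accepts each $n'\times n'$ matrix outside of $p\triangle q$. The set $D$ is computable.

Assume first that $F$ satisfies $\forall X\,P(X,F[X])$. We show that $D$ is large. Fix a non-principal ultrafilter $\cw$ on $\N$. Each sequence $\eta=(\eta^n)$ with $\eta^n\in 2^n$ has a pointwise limit $\lim\eta\in 2^\N$ along $\cw$. Let $\cv$ be an ultrafilter on the set of nodes containing all the sets
\[
\{(i,n,\phi)\colon (i,n)\in G\}\quad\hbox{and}\quad\{(i,n,\phi)\colon\phi(\eta^n)=F(\lim\eta)\},
\]
for $G\in\cw\otimes\cw$ and for all sequences $\eta$. These sets have the finite intersection property. Indeed, given finitely many sequences $\eta$, for $\cw$-most $n$ those with different limits have different $n$-th terms. For such $n$, a suitable $\phi$ exists, and each $G\in\cw\otimes\cw$ contains a pair $(i,n)$ with such an $n$ and with $i\leq n$. Both coordinates $i$ and $n$ map $\cv$ to $\cw$.

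Let $\sigma^n$ be any $n\times n$ matrices, for $n\in\N$. We claim that
\begin{equation}\label{E:most}
\{(x,y)\colon n<i'\hbox{ and }(x,y)\hbox{ accepts }\sigma^{n'}\}\in\cv\otimes\cv.
\end{equation}
Let $X$ be the pointwise limit of $(\sigma^n)$ along $\cw$. Since $P(X,F[X])$ holds, for each $i$ there is $n_i$ such that each $j\leq i$ has a witness $l\leq n_i$. For $\cv$-most $x=(i,n,\phi)$, we have $n\geq n_i$. Fix such an $x$. For $\cv$-most $y=(i',n',\phi')$, we have $n<i'$, $\sigma^{n'}\res n=X\res n$, and $\phi'(\sigma^{n'}_h)=F(X_h)$ for all $h<n$. Then \eqref{E:accept} holds, and \eqref{E:most} follows.

Let now $\chi$ be a coloring with $r$ colors. By Lemma~\ref{L:kneser}, for each $n$ there are sets $p_n,q_n$ of $n\times n$ matrices such that $\chi(p_n)=\chi(q_n)$ and at most $r$ such matrices lie outside of $p_n\triangle q_n$. These exceptional matrices are covered by $r$ sequences $(\sigma^n)$. Applying \eqref{E:most} to each of them, we get $(x,y,p_{n'},q_{n'})\in D$ for $(\cv\otimes\cv)$-most $(x,y)$. Thus, $D$ is large.

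For the converse, given an ultrafilter $\cv$ concentrated on nodes, define
\[
F_\cv(Z)=\lim_{(i,n,\phi)\to\cv}\phi(Z\res n).
\]
Given $X$, let $\chi_X$ color a finite set of matrices according to whether it contains a corner of $X$. We show that
\begin{equation}\label{E:back}
D^{\chi_X}\in\cv\otimes\cv\;\hbox{ implies }\;P(X,F_\cv[X]).
\end{equation}
If $(x,y,p,q)\in D$ and $\chi_X(p)=\chi_X(q)$, then $X\res n'\notin p\triangle q$. So each pair in $D^{\chi_X}$ accepts $X\res n'$. Each such pair also has $i<i'$. Hence $\cv$ is concentrated on nodes, and the coordinate $i$ is not bounded on any set in $\cv$. Given $j$, we can therefore find $x=(i,n,\phi)$ with $i\geq j$ and with $(x,y)\in D^{\chi_X}$ for $\cv$-most $y$. Choose such a $y$ with $\phi'(X_h\res n')=F_\cv(X_h)$ for all $h<n$. Now \eqref{E:accept} gives a witness $l$ for $j$, which proves \eqref{E:back}.

By \eqref{E:back}, if $D$ is large, then $\exists F\,\forall X\,P(X,F[X])$, and if $D$ is weakly large, then $\forall X\,\exists F\,P(X,F[X])$. Points (i) and (ii) follow from Lemma~\ref{L:normal}.

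For (iii), $\psi$ says that a certain computable tree on $\N$ has an infinite branch. Let $D$ consist of all $(x,y,0,0)$ such that $x,y$ are in the tree and $y$ properly extends $x$. A non-principal ultrafilter on the set of initial segments of a branch witnesses that $D$ is large. Conversely, let $D^\chi\in\cv\otimes\cv$. The set of those $x$ whose section in $D^\chi$ belongs to $\cv$ is itself in $\cv$. So each element of this set has a proper extension in it, and there is an infinite branch.
\end{proof}

\section{Monoid actions and universal Ramsey statements}\label{S:monoid}

We now build one monoid in which largeness of any computably enumerable set is expressed by an equation. Theorem~\ref{T:rigid} is used to check membership in the set, and the product of ultrafilters supplies the tensor square.

\subsection{Ramsey pairs and the main theorem}

Let $M$ be a finite nilpotent monoid. A {\bf compact $M$-semigroup} is a compact semigroup $U$ in which all the maps $x\mapsto xu$ are continuous and on which $M$ acts by continuous endomorphisms. It is {\bf erasing} if $U$ has an identity and $0\in M$ maps all of $U$ to it. Idempotents are ordered by $u\leq v$ if $uv=vu=u$. We use the following facts from \cite[Chapters 1 and 2]{HS}. Idempotents exist, and below each of them lies a minimal one. The minimal idempotents are the idempotents of the smallest two-sided ideal, and this ideal is a union of groups.

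Along with $\FIN(M)$, we consider the partial semigroup $\Loc(M)$ of {\bf located words} from \cite{So}. These are the functions from non-empty finite subsets of $\N$ to $M$. All the definitions from the introduction apply to $\Loc(M)$, with domains in place of supports.

Let $S$ be $\FIN(M)$ or $\Loc(M)$. The ultrafilters on $S$ containing all the sets $\{w'\colon w\prec w'\}$ form a compact $M$-semigroup $\gamma S$. For $s=(a_0,\dots,a_l)$, a set $G$ belongs to $s(\cu)$ if and only if
\begin{equation}\label{E:product}
\hbox{for $\cu$-most }w_0,\;\dots,\;\hbox{for $\cu$-most }w_l,\quad a_0(w_0)\cdots a_l(w_l)\in G.
\end{equation}
The semigroup $\gamma\FIN(M)$ is erasing, its identity being the principal ultrafilter at the zero function. Call $\cu\in\gamma S$ {\bf variable} if it contains the set of variable elements. The variable ultrafilters form a two-sided ideal, so all minimal idempotents are variable.

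The {\bf type} of a word over $M$ is obtained by deleting its zeros and reducing. We call $(s,t)$ {\bf strongly Ramsey} in $S$ if, for each coloring of $S$ and each finite set $F$ of types, there is a block sequence such that
\begin{enumerate}
\item[---] for patterns $v$ with type in $F$, the color of a $v$-word depends only on the type of $v$;
\item[---] all $s$-words and $t$-words have one color.
\end{enumerate}
Nilpotent monoids are R-trivial, and the first requirement alone is the conclusion of \cite[Corollary 4.3]{So} for the chain $\{0M,M\}$. So being strongly Ramsey means that Solecki's theorem can be improved by merging two of its types.

\begin{theorem}\label{T:main}
There is a finite nilpotent monoid $M$ such that, in each of the following cases, one can compute from $\psi$ patterns $s,t$ with the stated property.
\begin{enumerate}
\item[(i)] If $\psi$ is a $\Sigma^2_1$ sentence, then $\psi$ is equivalent to each of the following:
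\begin{enumerate}
\item[(a)] $s(u)=t(u)$ for some variable $u\in\gamma\FIN(M)$;
\item[(b)] $s(u)=t(u)$ for some minimal idempotent $u\in\gamma\FIN(M)$;
\item[(c)] each erasing compact $M$-semigroup has a minimal idempotent $u$ with $s(u)=t(u)$.
\end{enumerate}
\item[(ii)] If $\psi$ is a $\Pi^1_2$ sentence, then $\psi$ is equivalent to each of (a), (b), (c), to $(s,t)$ being Ramsey in $\FIN(M)$, and to $(s,t)$ being strongly Ramsey in $\FIN(M)$.
\item[(iii)] If $\psi$ is a $\Sigma^1_1$ sentence, then $\psi$ is equivalent to (c) with the word ``erasing'' omitted, to $(s,t)$ being Ramsey in $\Loc(M)$, and to $(s,t)$ being strongly Ramsey in $\Loc(M)$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{Su:mon}--\ref{Su:read}. We first record the known connection between equations and colorings.

\begin{proposition}\label{P:known}
Let $S$ be $\FIN(M)$ or $\Loc(M)$.
\begin{enumerate}
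\item[(i)] If $s(\cu)=t(\cu)$ for a variable $\cu\in\gamma S$, then $(s,t)$ is Ramsey in $S$. If, moreover, $\cu$ is an idempotent with $\cu\leq 0(\cu)$, then $(s,t)$ is strongly Ramsey in $S$.
\item[(ii)] If $(s,t)$ is Ramsey in $S$, then for each coloring of $S$ there is a variable $\cu\in\gamma S$ such that $s(\cu)$ and $t(\cu)$ contain the same color class.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Corollary 3.4]{So}, for each variable $\cu$, each finite $F'\subseteq\gamma S$, and each coloring, there is a block sequence with the following property. The color of a $v$-word depends only on $v(\cu)$, provided that $v'(\cu)\in F'$ for all final segments $v'$ of $v$. This gives the first statement in (i). It also gives the second one, since under its assumptions $v(\cu)$ depends only on the type of $v$. For (ii), take a non-principal ultrafilter on the set of terms of a block sequence that works for the coloring.
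\end{proof}

\subsection{The monoid and the patterns}\label{Su:mon}

Let $(D_e)_{e\in\N}$ be the standard enumeration of the computably enumerable subsets of $\N^4$. Take letters $a_i,b_i$, for $0\leq i\leq 5$, and put $\cd{n}_i=(a_ib_i)^{n+1}$. The letter maps $\pi_i$ and $\pi_{ij}$ keep the letters with the indicated subscripts and erase the others. Apply Theorem~\ref{T:rigid} to the sets
\[
\begin{split}
Q_1&=\{\cd{e}_0\cd{x}_2\cd{y}_3\cd{p}_4\cd{q}_5\colon e\in\N,\;(x,y,p,q)\in D_e\},\\
Q_2&=\{\cd{x}_1\cd{x}_2\colon x\in\N\}.
\end{split}
\]
We obtain $C_1,E_1,\alpha_1$ and $C_2,E_2,\alpha_2$. Let
\[
C_3=\{a_1,b_1,a_2,b_2,a_3,b_3,\diamond\}.
\]
We can assume that $C_1,C_2,C_3$ are pairwise disjoint. Let $C$ be their union. Extend each letter map on $C_1$ or $C_2$ to $C$ by erasing the new letters. Let $\alpha_3$ fix $C_3\setminus\{\diamond\}$ and erase the rest of $C$. Let $\delta$ fix $\diamond$, send $a_3,b_3$ to $*$, and erase the rest of $C$. For $e\in\N$, consider the following conditions on $C$:
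\begin{enumerate}
\item[(C1)] those in $E_1$, together with $\cd{e}_0=\pi_0\alpha_1(w)$;
\item[(C2)] those in $E_2$, together with $\diamond*=\delta(w)$;
\item[(C3)] $\pi_{23}\alpha_1(w)=\pi_{23}\alpha_3(w)$;
\item[(C4)] $\alpha_2(w)=\pi_{12}\alpha_3(w)$;
\item[(C5)] $\pi_4\alpha_1(w)=\pi_5\alpha_1(w)$, with $a_5,b_5$ renamed to $a_4,b_4$ on the right.
\end{enumerate}
List them as
\[
\lambda_j(w)\,r_j=\mu_j(w),\quad\hbox{for }1\leq j\leq J.
\]
After renaming the target letters, we can assume that all the $\lambda_j,\mu_j$ go into one alphabet $A$ disjoint from $C$. The maps $\lambda_j,\mu_j$ do not depend on $e$. Only one of the words $r_j$ does.

Take new symbols $\sharp,m,d$ and a set of new symbols $K=\{\kappa_1,\dots,\kappa_J,\nu,\nu',\tau\}$. Put $C'=C\cup\{\sharp\}$. Let $B$ consist of $A$ and of new symbols
\[
\bar a_1,\;\bar b_1,\;\bar a_3,\;\bar b_3,\;\bar\diamond,\;\;!,\;\;\dashv,\;\hbox{ and }\;[k]\hbox{ for }k\in K.
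\]
The elements of $M$ are $0$, $1$, the members of $B$, and the strings
\begin{equation}\label{E:strings}
m,\;d,\;k,\;c,\;km,\;mc,\;dc,\;\nu'd,\;\tau d,\qquad\hbox{for }k\in K,\;c\in C'.
\end{equation}
The element $1$ is the identity. To multiply two other elements, concatenate them. If the result is a string in \eqref{E:strings}, then it is the product. If the result appears in the table below, then the product is the value given there. In all other cases, the product is $0$.
\[
\begin{array}{llll}
\kappa_jc=\lambda_j(c), & \kappa_jmc=\mu_j(c), & \kappa_j\sharp=\kappa_jm\sharp=[\kappa_j] & (c\in C);\\[2pt]
\nu\sharp=[\nu], & \nu mc={!} & & (c\in C');\\[2pt]
\nu'\diamond=[\nu'], & \nu'dc={!} & & (c\in C');\\[2pt]
\tau\sharp=[\tau], & \tau c=\bar c & & (c\in\{a_1,b_1,a_3,b_3,\diamond\});\\[2pt]
\tau d\sharp=\bar\diamond, & \tau da_1=\bar a_3, & \tau db_1=\bar b_3. &
\end{array}
\]
In the first line, $\epsilon$ is read as $0$. A product of three elements other than $1$ is $0$ under both bracketings, unless the factors are $k,m,c$ or $k,d,c$. In these two cases, both bracketings give the value in the table, or $0$ if there is none. So $M$ is a monoid, and each product of four elements other than $1$ is $0$. Note that
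\begin{equation}\label{E:socle}
ab=0\quad\hbox{for }a\in B\hbox{ and }b\neq 1.
\end{equation}

To each $k\in K$ we assign a word $r_k$ over $A$ and an element $k^*\in M$. Let $r_{\kappa_j}=r_j$ and $r_\nu=r_{\nu'}=r_\tau=\epsilon$. Let
\[
\kappa_j^*=\kappa_jm,\qquad \nu^*=[\nu],\qquad \nu'^*=[\nu'],\qquad \tau^*=\tau d.
\]
Define the patterns
\[
t^k=(k,r_k)\quad\hbox{and}\quad s^k=(k,r_k,k^*),
\]
where $r_k$ stands for the sequence of its letters. Finally, let $s_e$ be the concatenation of the patterns $(s^k,\dashv)$, for $k\in K$ in a fixed order. Let $t_e$ be the concatenation of the patterns $(t^k,\dashv)$ in the same order.

The parts play the following roles. A word carries its data after the last occurrence of $\sharp$. The part with $\kappa_j$ imposes the $j$-th condition on the data, and the part with $\tau$ imposes the tensor square. The parts with $\nu$ and $\nu'$ exclude the elements of $M$ that could interfere with reading the data.

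\subsection{Solutions from large sets}

\begin{lemma}\label{L:solve}
Let $D_e$ be large, and let $U$ be a compact $M$-semigroup. Assume that $U$ is erasing or that $D_e$ is diagonal. Then there is a minimal idempotent $u\in U$ with $u\leq 0(u)$ and $s_e(u)=t_e(u)$.
\end{lemma}

\begin{proof}
Let $g_0$ be a minimal idempotent of the compact semigroup $0(U)$, and let $g_1\leq g_0$ be a minimal idempotent of $U$. Each element of $M$ fixes $g_0$. So $0(g_1)\leq g_0$, and hence $0(g_1)=g_0$. For $a\in M$, put $g_a=a(g_1)$. Then $g_a$ is an idempotent, $g_a\leq g_0$, and $a(g_b)=g_{ab}$. For a word $v=v_1\cdots v_l$ over $M$, let
\[
\Phi(v)=g_{v_1}\cdots g_{v_l},\quad\hbox{with }\Phi(\epsilon)=g_0.
\]
The value $\Phi(v)$ depends only on the type of $v$. In computations below, we move limits only past elements of $M$ and past factors on the right. Both operations are continuous.

Let $\cv$ witness that $D_e$ is large. For a coloring $\chi$ and $(x,y)\in D_e^\chi$, choose $p=p(\chi,x,y)$ and $q=q(\chi,x,y)$ with $(x,y,p,q)\in D_e$ and $\chi(p)=\chi(q)$. Choose $w_{\chi xy}\in R(C_1)$ that satisfies $E_1$ and has
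\[
\alpha_1(w_{\chi xy})=\cd{e}_0\cd{x}_2\cd{y}_3\cd{p}_4\cd{q}_5.
\]
For $(x,y)\notin D_e^\chi$, let $w_{\chi xy}=\epsilon$ and $p=q=0$. Choose $w_x\in R(C_2)$ that satisfies $E_2$ and has $\alpha_2(w_x)=\cd{x}_1\cd{x}_2$. Form the following words over $C\cup\{d\}$:
\[
v_x=w_x\,\cd{x}_1\;d\;\diamond\qquad\hbox{and}\qquad v_{\chi xy}=\cd{x}_2\cd{y}_3\,w_{\chi xy}.
\]
Extend each $\lambda_j$ and $\mu_j$ by erasing $d$; this agrees with the action of $\kappa_j$ and $\kappa_jm$. The word $v_xv_{\chi xy}$ always satisfies (C2) and (C4). If $(x,y)\in D_e^\chi$, then it also satisfies (C1) and (C3).

Let $\mathcal C$ be an ultrafilter on the set of colorings of $\N$ that contains, for each coloring, the set of its refinements. Define
\[
z=\lim_{\chi\to{\mathcal C}}\;\lim_{x\to\cv}\Big(\Phi(v_x)\cdot\lim_{y\to\cv}\Phi(v_{\chi xy})\Big).
\]
We claim that, for each $j$,
\begin{equation}\label{E:z}
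\kappa_j(z)\,\Phi(r_j)=(\kappa_jm)(z).
\end{equation}
The two sides of \eqref{E:z} are
\[
\begin{split}
&\lim_\chi\lim_x\Big(\Phi(\lambda_j(v_x))\cdot\lim_y\Phi(\lambda_j(v_{\chi xy})\,r_j)\Big),\\
&\lim_\chi\lim_x\Big(\Phi(\mu_j(v_x))\cdot\lim_y\Phi(\mu_j(v_{\chi xy}))\Big).
\end{split}
\]
For the conditions in (C2) and (C4), the words under $\lim_y$ do not depend on $y$. So this limit disappears, and the sides agree because $v_xv_{\chi xy}$ satisfies the condition. For the conditions in (C1) and (C3), both maps erase $v_x$, and the words under $\lim_y$ agree whenever $(x,y)\in D_e^\chi$. So the sides agree because $D_e^\chi\in\cv\otimes\cv$. If $D_e$ is diagonal, the same argument applies to (C5).

It remains to consider (C5) when $U$ is erasing. Both maps erase $v_x$, and $g_0$ is now the identity. So the two sides are limits of one sequence of elements of $U$ along two ultrafilters on $\N$, namely, the images of ${\mathcal C}\otimes\cv\otimes\cv$ under $p$ and under $q$. Let $G\subseteq\N$. For $\mathcal C$-most $\chi$, the set $G$ is a union of color classes of $\chi$. For such $\chi$ and all $(x,y)$, we have $p\in G$ if and only if $q\in G$. So the two ultrafilters are equal, and \eqref{E:z} is proved.

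Put
\[
h=g_1\,g_m\,g_\sharp\,z.
\]
This element lies in the smallest two-sided ideal of $U$. Let $u$ be the identity of a subgroup of this ideal containing $h$. Then $u$ is a minimal idempotent, $hu=h$, and $u\in Uh\cap hU$. For $a\in B\cup\{0\}$, we have $a(h)=g_a$ by \eqref{E:socle}. This is an idempotent lying in a group with identity $a(u)$, so $a(u)=g_a$. In particular, $0(u)=g_0$. Since $g_0h=hg_0=h$, we get $u\leq 0(u)$. We also get $t^k(u)=k(u)\Phi(r_k)$ for each $k\in K$.

We check next that
\begin{equation}\label{E:ideal}
k(h)\,\Phi(r_k)\in U\,k^*(h)\quad\hbox{for each }k\in K.
\end{equation}
For $k=\kappa_j$, equation \eqref{E:z} gives
\[
\kappa_j(h)\Phi(r_j)=g_{\kappa_j}\,g_{\kappa_jm}\,g_{[\kappa_j]}\,(\kappa_jm)(z)=g_{\kappa_j}\,(\kappa_jm)(h).
\]
For $k=\nu$ and $k=\nu'$, we have $k^*(h)=g_{[k]}$, while
\[
\nu(h)=g_\nu\,g_{\nu m}\,g_{[\nu]}\quad\hbox{and}\quad\nu'(h)=g_{\nu'}\,g_{\nu'm}\,g_{\nu'd}\,g_{[\nu']}.
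\]
For $k=\tau$, let $z_i=\lim_{x\to\cv}\Phi\big((\bar a_i\bar b_i)^{x+1}\big)$, for $i=1,3$. Then
\[
\tau(h)=g_\tau\,g_{\tau m}\,g_{[\tau]}\,z_1\,g_{\tau d}\,g_{\bar\diamond}\,z_3\quad\hbox{and}\quad(\tau d)(h)=g_{\tau d}\,g_{\bar\diamond}\,z_3.
\]
This proves \eqref{E:ideal}.

Since $u\in Uh$, it follows from \eqref{E:ideal} that $t^k(u)\in Uk^*(h)$. Since $hu=h$, we have $k^*(h)k^*(u)=k^*(h)$. Therefore,
\[
s^k(u)=t^k(u)\,k^*(u)=t^k(u)
\]
for each $k$, and so $s_e(u)=t_e(u)$.
\end{proof}

\subsection{Large sets from solutions}\label{Su:read}

{\em In this section, $S$ is $\FIN(M)$ or $\Loc(M)$. We read an element of $S$ as the word formed by its non-zero values.}

The {\bf tail} of $w\in S$ is the part of $w$ after the last $\sharp$; it is empty if there is no $\sharp$. Let $\tilde w\in R(C)$ be the reduced word formed by the letters from $C$ in the tail. Define numbers $x(w)$ and $y(w)$ by
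\[
\pi_1\alpha_3(\tilde w)=\cd{x(w)}_1\quad\hbox{and}\quad\pi_3\alpha_3(\tilde w)=\cd{y(w)}_3,
\]
with the value $0$ if the left side is not of this form.

\begin{lemma}\label{L:read}
For each $e$ and each coloring $\chi$ of $\N$, there is a coloring of $S$ with the following property. If $\cu\in\gamma S$ is variable, and $s_e(\cu)$ and $t_e(\cu)$ contain the same color class, then $D_e^\chi\in\cv\otimes\cv$, where $\cv$ is the image of $\cu$ under $w\mapsto x(w)$.
\end{lemma}

\begin{proof}
For $k\in K$, the {\bf $k$-zone} of an element of $S$ is the reduced form of its part strictly between the last $[k]$ and the first $\dashv$ after that. It is undefined if there is no such part. In three steps, we specify colorings of the zones, with undefined zones getting a color of their own. The required coloring of $S$ is their common refinement.

By \eqref{E:product}, we need to find the zones of products $a_0(w_0)\cdots a_l(w_l)$, where the $w_i$ are variable and $(a_0,\dots,a_l)$ is $s_e$ or $t_e$. We call these $s$-products and $t$-products. By \eqref{E:socle}, a factor $a(w)$ with $a\in B$ reduces to the single letter $a$. The letter $[k]$ can occur only in the factors given by the entries $k$ and $k^*$. The letter $\dashv$ occurs only in the factors given by the entries $\dashv$.

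{\em Step 1.} Color the $\nu$-zone and the $\nu'$-zone according to whether they are empty. They are empty in each $s$-product. Comparing with $t$-products, we see that, for $\cu$-most $w$, the last letter of $\nu(w)$ is $[\nu]$ and the last letter of $\nu'(w)$ is $[\nu']$. By the definition of $M$, this gives:
\begin{enumerate}
\item[(A)] $w$ contains $\sharp$, and its tail contains none of $1$, $m$, $mc$, for $c\in C'$;
\item[(B)] $w$ contains $\diamond$, and no $dc$, for $c\in C'$, occurs after the last $\diamond$.
\end{enumerate}

{\em Step 2.} Let $w$ satisfy (A). The only letters in its tail that are not sent to $0$ by $\kappa_j$ or by $\kappa_jm$ come from $C$. So the $\kappa_j$-zone of a $t$-product with the factor $\kappa_j(w)$ is $\lambda_j(\tilde w)r_j$. The $\kappa_j$-zone of an $s$-product with the factor $(\kappa_jm)(w)$ is $\mu_j(\tilde w)$. Thus, if we color these zones by a test for (C1)--(C5), then $\tilde w$ passes the test for $\cu$-most $w$.

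We use the following test. The sets (C1) and (C2) are rigid, and we take tests witnessing this. For (C3), color by membership in $\{\cd{x}_2\cd{y}_3\colon(x,y)\in D_e^\chi\}$. For (C4), color by membership in $Q_2$. For (C5), give $\cd{n}_4$ the color $\chi(n)$, and give all other words the color $\chi(0)$.

Suppose that $\tilde w$ passes this test. By (C1) and (C5),
\begin{equation}\label{E:code}
\alpha_1(\tilde w)=\cd{e}_0\cd{x}_2\cd{y}_3\cd{p}_4\cd{q}_5
\end{equation}
for some $(x,y,p,q)\in D_e$ with $\chi(p)=\chi(q)$. So $(x,y)\in D_e^\chi$. The coloring for (C3) now gives $\pi_{23}\alpha_3(\tilde w)=\cd{x'}_2\cd{y'}_3$ for some $(x',y')\in D_e^\chi$. By (C2), $\alpha_2(\tilde w)\in Q_2$. So the coloring for (C4) gives $\pi_{12}\alpha_3(\tilde w)\in Q_2$, and this word must be $\cd{x'}_1\cd{x'}_2$. Also by (C2), $\delta(\tilde w)=\diamond*$. Thus, for $\cu$-most $w$:
\begin{enumerate}
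\item[(C)] $(x(w),y(w))\in D_e^\chi$;
\item[(D)] the tail of $w$ contains $\diamond$, and each $a_3$ or $b_3$ in the tail comes after the last $\diamond$.
\end{enumerate}

{\em Step 3.} Say that a word {\bf displays} $(x,y)$ if its letters $\bar a_1,\bar b_1$ form, after reduction, the word $(\bar a_1\bar b_1)^{x+1}$, and its letters $\bar a_3,\bar b_3$ after the last $\bar\diamond$ form, after reduction, the word $(\bar a_3\bar b_3)^{y+1}$. Color the $\tau$-zone according to whether it displays a pair from $D_e^\chi$. Let $w$ and $w'$ satisfy (A)--(D).

The $\tau$-zone of a $t$-product with the factor $\tau(w)$ is the reduced image under $\tau$ of the tail of $w$. In this image, $\bar a_1,\bar b_1$ come only from $a_1,b_1$. The letters $\bar\diamond,\bar a_3,\bar b_3$ come from $\diamond,a_3,b_3$ or from elements $dc$. By (B) and (D), the zone displays $(x(w),y(w))$. By (C), this pair is in $D_e^\chi$.

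In an $s$-product with the factors $\tau(w)$ and $(\tau d)(w')$, the $\tau$-zone is the same image followed by $(\tau d)(w')$. The latter word contains no $\bar a_1$ or $\bar b_1$. Its last $\bar\diamond$ comes from the last $\sharp$ of $w'$, and the letters $\bar a_3,\bar b_3$ after it come from the letters $a_1,b_1$ in the tail of $w'$. So this zone displays $(x(w),x(w'))$.

Comparing colors, we conclude that, for $\cu$-most $w$, for $\cu$-most $w'$, we have $(x(w),x(w'))\in D_e^\chi$. This means that $D_e^\chi\in\cv\otimes\cv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $M$ be the monoid from Section~\ref{Su:mon}. Given $\psi$, compute $e$ so that $D_e$ is the set from the corresponding point of Theorem~\ref{T:large}. Put $s=s_e$ and $t=t_e$.

(i) If $D_e$ is large, then (c) holds by Lemma~\ref{L:solve}. Clearly, (c) implies (b), and (b) implies (a). Let $\cu$ witness (a). It satisfies the assumption of Lemma~\ref{L:read} for every $\chi$, and the ultrafilter $\cv$ in that lemma does not depend on $\chi$. So $D_e$ is large. Note that this equivalence of (a), (b), (c), and largeness of $D_e$ holds for every $e$.

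(ii) By Proposition~\ref{P:known}(i), statement (b) implies that $(s,t)$ is strongly Ramsey, and so Ramsey, in $\FIN(M)$. If $(s,t)$ is Ramsey, then $D_e$ is weakly large by Proposition~\ref{P:known}(ii) and Lemma~\ref{L:read}. Hence $\psi$ holds.

(iii) Now $D_e$ is diagonal. If $\psi$ holds, then Lemma~\ref{L:solve} applies to every compact $M$-semigroup. Using it for $\gamma\Loc(M)$, together with Proposition~\ref{P:known}(i), we obtain all three statements. Each of the three implies that $(s,t)$ is Ramsey in $\Loc(M)$, and this implies $\psi$ as in (ii).
\end{proof}

\subsection{Some concrete consequences}

{\em In this section, $M$ is the monoid constructed above.}

Being Ramsey is a $\Pi^1_2$ property of $(s,t)$, since it has the form ``for each coloring there is a sequence'' followed by an arithmetical condition. By \eqref{E:product}, having a variable solution is a $\Sigma^2_1$ property. So Theorem~\ref{T:main} gives the following, with completeness understood with respect to computable many-one reductions.

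\begin{corollary}\label{C:complexity}
The set of pairs that are Ramsey in $\FIN(M)$ is $\Pi^1_2$-complete. The set of pairs whose equation has a variable solution in $\gamma\FIN(M)$ is $\Sigma^2_1$-complete. The set of pairs that are Ramsey in $\Loc(M)$ is $\Sigma^1_1$-hard.
\end{corollary}

For example, in both $\FIN(M)$ and $\Loc(M)$, there is a pair that is Ramsey if and only if ZFC is consistent. The ultrafilters, unlike the Ramsey statements, are also sensitive to forcing.

\begin{corollary}\label{C:CH}
There is a pair $(s,t)$ that is strongly Ramsey in $\FIN(M)$ and whose equation has a variable solution in $\gamma\FIN(M)$ if and only if the Continuum Hypothesis holds.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:main}(i) to the Continuum Hypothesis. There is a forcing extension with no new reals in which the Continuum Hypothesis holds. In it, $(s,t)$ is strongly Ramsey by Proposition~\ref{P:known}(i). This is a statement of second order arithmetic, so it holds in the ground model.
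\end{proof}

This equation can be written in the semigroup $(\beta\N,+)$. A {\bf digit substitution} in base $N$ is a map $\sum_id_iN^i\mapsto\sum_if(d_i)N^i$, where $f$ is a function from $\{0,\dots,N-1\}$ to itself with $f(0)=0$. It extends continuously to $\beta\N$.

\begin{corollary}
There are digit substitutions $f_1,\dots,f_k,f'_1,\dots,f'_l$ in one base such that the Continuum Hypothesis holds if and only if some minimal idempotent $p$ of $(\beta\N,+)$ satisfies
\[
f_1(p)+\cdots+f_k(p)=f'_1(p)+\cdots+f'_l(p).
\]
\end{corollary}

\begin{proof}
Let $N=|M|$, and identify $M$ with the set of digits so that its zero is the digit $0$. Expansions in base $N$ identify $\FIN(M)$ with $\N$, products with sums, and the actions of elements of $M$ with digit substitutions. The semigroup $\gamma\FIN(M)$ becomes the set of ultrafilters containing all the sets $N^n\N$. It contains all idempotents of $\beta\N$, so the two semigroups have the same minimal idempotents. Now use Theorem~\ref{T:main}(i).
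\end{proof}

Some true Ramsey statements have no witnessing ultrafilter, and no additional axiom is needed to see this.

\begin{corollary}\label{C:incomplete}
There is a pair $(s,t)$ that is strongly Ramsey in $\FIN(M)$ and such that $s(\cu)\neq t(\cu)$ for each variable $\cu\in\gamma\FIN(M)$.
\end{corollary}

\begin{proof}
Let $H(e)$ say that $(s_e,t_e)$ is strongly Ramsey in $\FIN(M)$. Its negation is a sentence of second order arithmetic, so it is $\Sigma^2_1$. By Theorem~\ref{T:large}(i), there is a computable function $f$ such that $D_{f(e)}$ is large if and only if $H(e)$ fails. By Kleene's recursion theorem, there is $e$ with $D_e=D_{f(e)}$. If $D_e$ were large, then $H(e)$ would hold by Lemma~\ref{L:solve} and Proposition~\ref{P:known}(i), a contradiction. So $D_e$ is not large, and $H(e)$ holds. By Lemma~\ref{L:read}, there is no variable solution.
\end{proof}

In this proof, $H(e)$ can be any statement of second order arithmetic that follows from the existence of a variable solution. In particular, it can be the full conclusion of \cite[Corollary 3.4]{So}, for sequences of variable elements, applied to the semigroup with an action of $M$ that is presented by one generator $u$ and the relation $s_e(u)=t_e(u)$. Thus, all the Ramsey statements that Solecki derives from a homomorphism can be true while the homomorphism does not exist.

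Finally, we consider bounds. Let $(s,t)$ be Ramsey in $\FIN(M)$. By compactness, for all $l$ and $n$, there is a least number $N_{s,t}(l,n)$ such that each $n$-coloring admits a block sequence of length $l$, supported below $N_{s,t}(l,n)$, whose $s$-words and $t$-words have one color. The finite form of Gowers' theorem has primitive recursive bounds \cite{Ty}. Nothing of this kind holds for $M$.

\begin{corollary}
For each computable function $f$, there are a pair $(s,t)$ that is Ramsey in $\FIN(M)$ and a number $l$ such that $N_{s,t}(l,n)\geq f(n)$ for all large $n$.
\end{corollary}

\begin{proof}
Let $g$ be a strictly increasing computable function with $g(i)\geq f(n)$ for all $n\leq i^2$. Let
\[
D_e=\{(0,0,g(i),g(j))\colon i\neq j\}.
\]
This set is large, as witnessed by the principal ultrafilter at $0$. So $(s,t)=(s_e,t_e)$ is Ramsey. Let $l$ be twice the length of $s$ plus one.

Let $\chi$ give distinct colors to $g(0),\dots,g(i-1)$ and one more color to all other numbers. The coloring from Lemma~\ref{L:read} then uses at most $b(i+1)$ colors, where $b$ does not depend on $i$. Take a block sequence of length $l$ whose $s$-words and $t$-words have one color, and let $w$ be its middle term. This term can be placed at any entry of $s$ or $t$. Steps 1 and 2 of the proof of Lemma~\ref{L:read} examine one term at a time, so they apply to $w$ and give \eqref{E:code}. By the choice of $\chi$, we have $p\geq g(i)$ there. Thus, the support of $w$ has at least $g(i)$ elements, and $N_{s,t}(l,b(i+1))\geq g(i)$. Each large $n$ satisfies $b(i+1)\leq n\leq i^2$ for some $i$, and the conclusion follows.
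\end{proof}

\end{document}
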